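# Freeness of $RO(G)$-graded cohomology for cyclic groups, and equivariant characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite cyclic group and $X$ a finite $G$-complex. We prove that the $RO(G)$-graded Bredon homology of $X$ with constant $\mathbb F_p$ coefficients is free on complex representations if and only if $X$ has no odd mod $p$ homology and $G$ acts trivially on its rational homology. With invertible modules in place of representation spheres, this freeness theorem holds for a finite group exactly when its Sylow $p$-subgroups are cyclic. We also prove freeness for the equivariant classifying space $B_G\Gamma$ of every compact connected Lie group $\Gamma$ without $p$-torsion, and we determine the integral cohomology ring of $B_GU(r)$ in terms of that of $B_GU(1)$.

## 1. Introduction

A space with only even cells has free cohomology. The calculation of equivariant characteristic classes, as in Shulman's thesis [Sh], depends on an equivariant version of this fact. Such a version is hard to obtain, because attaching maps between even representation cells can be nonzero in $RO(G)$-graded homology.

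### Previous results

For $G=C_p$, Lewis [Le] proved freeness for complexes of even representation cells attached in a suitable order; see [Sh] for corrections. Ferland and Lewis [FL] removed the ordering condition. For $C_2$ and $\underline{\mathbb F}_2$ coefficients, Kronholm [Kr] and Hogle–May [HM] also allow odd cells, and C. May [Ma] proved a general structure theorem. Basu and Ghosh obtained further results for $C_p$ and for cyclic groups of square-free order [BG1, BG2].

These general theorems stop at square-free order. Counterexamples of Lewis and Ferland–Lewis show that the Burnside-coefficient theorem does not extend to $C_{p^2}$ or $C_p\times C_p$; see the introductions of [BG1, BDK]. For other cyclic groups, splittings are known for particular spaces. Basu, Dey and Karmakar treat projective spaces of multiples of the regular representation, including $B_GU(1)$ and $B_GSU(2)$ [BDK], and certain 4-manifolds [BDK2].

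Other calculations for classifying spaces include $B_{C_p}O(2)$ in characteristic prime to $2p$ [Sh], $B_GSU(2)$ [Ch], and several cases with $G=C_2$ [Du, Ge, CH].

### New results

Fix a prime $p$, and let $\mathbf H=H\underline{\mathbb F}_p$ be the Eilenberg–Mac Lane $G$-spectrum of the constant Mackey functor. Call a finite $G$-CW complex $X$ **admissible** if

$$H_{\rm odd}(X;\mathbb F_p)=0\quad\text{and}\quad G\text{ acts trivially on }H_*(X;\mathbb Q).$$

This condition involves neither representation cells nor fixed points.

**Theorem A.** *Let $G$ be any finite cyclic group. A finite $G$-CW complex $X$ is admissible if and only if there are complex representations $V_i$ and an equivalence of $\mathbf H$-modules*

$$\mathbf H\wedge X_+\simeq\bigvee_i\mathbf H\wedge S^{V_i}.$$

*In that case the Mackey functor valued $RO(G)$-graded homology and cohomology of $X$ are free over those of a point. The functions $K\mapsto\dim V_i^K$ on $p$-subgroups are unique up to order.*

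The theorem applies to every finite complex built from discs of complex representations, attached in any order. It also applies to every action on an even finite complex that extends to a connected group. Examples are Grassmannians and flag manifolds of arbitrary representations, and smooth projective toric varieties with $G$ in the torus. The proof determines the degrees $V_i$ from classical Smith-theoretic data (Remark 4.3).

**Theorem B.** *For a finite group $G$, the following are equivalent.*

1. *The Sylow $p$-subgroups of $G$ are cyclic.*
2. *For every admissible $X$, the module $\mathbf H\wedge X_+$ is a wedge of invertible $\mathbf H$-modules.*

**Theorem C.** *Let $G$ have cyclic Sylow $p$-subgroups. Let $\Gamma$ be a compact Lie group such that $p\nmid|\pi_0\Gamma|$ and $H^*(\Gamma;\mathbb Z)$ has no $p$-torsion. Then $\mathbf H\wedge B_G\Gamma_+$ is a wedge of invertible modules. If $G$ is cyclic, the summands can be taken to be $\mathbf H\wedge S^V$ with $V$ complex, and $H^\star_G(B_G\Gamma;\underline{\mathbb F}_p)$ is free over the cohomology of a point.*

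This covers $U(r)$, $SU(r)$ and $Sp(r)$ at all primes, $O(r)$ and $\mathrm{Spin}(r)$ at odd primes, and the exceptional groups away from their torsion primes. For connected $\Gamma$, the torsion hypothesis is necessary for a splitting into complex spheres, since otherwise $B\Gamma$ has odd mod $p$ cohomology [Bo2].

We can identify the ring structure in two cases.

**Theorem D.** (a) *For $G$ cyclic, $H^\star_G(B_GU(r);\underline{\mathbb Z})$ is free over the cohomology of a point, and restriction is a ring isomorphism*

$$H^\star_G(B_GU(r);\underline{\mathbb Z})\cong\big(H^\star_G(B_GU(1);\underline{\mathbb Z})^{\otimes r}\big)^{\Sigma_r}.$$

*The tensor product is over the cohomology of a point.*

(b) *Let $G$ be any finite group and $T$ a maximal torus of a compact Lie group $\Gamma$. If $W=N_\Gamma(T)/T$ has order prime to $p$, then $H^\star_G(B_G\Gamma;\underline{\mathbb F}_p)\cong H^\star_G(B_GT;\underline{\mathbb F}_p)^W$.*

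The ring $H^\star_G(B_GU(1))$ is studied in [Le, BDK]. The analogue of (a) for complex oriented theories, which do not include Bredon cohomology, is due to Cole, Greenlees and Kriz [CGK].

For $C_p$, the theorem of [FL] allows integral coefficients and induced cells, and Theorem A allows neither. Section 7 shows that both extensions are false for $C_{p^2}$.

### Method

For $G=C_{p^n}$ we cover the category of $\mathbf H$-modules by $n+1$ charts, obtained by inverting Euler and orientation classes. Such charts come from Balmer and Gallauer [BaG]; compare also [AMR]. Their even coefficient rings are the coordinate rings of charts on a chain of $n$ projective lines, and an admissible complex gives a graded vector bundle on this chain.

Such bundles split into line bundles, by the extension of Grothendieck's theorem due to Martens and Thaddeus [MT]. We prove the version we need, which allows infinite rank, by linear algebra. We then lift the splitting to spectra. No algebraic geometry is used in the proofs.

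## 2. Preliminaries

Ordinary homology has $\mathbb F_p$ coefficients unless stated otherwise. A *module* is an $\mathbf H$-module in genuine $G$-spectra.

**Modular fixed points** [BaG, Fu]. Let $K$ be a normal subgroup of a $p$-group $G$. The geometric fixed points $\Phi^K\mathbf H$ form a connective ring $G/K$-spectrum. Its $\underline\pi_0$ is $\underline{\mathbb F}_p$, because transfers from proper subgroups vanish. Put

$$\Psi^KM=\mathbf H\wedge_{\Phi^K\mathbf H}\Phi^KM.$$

This functor is symmetric monoidal, preserves colimits, and sends $\mathbf H\wedge X_+$ to $\mathbf H\wedge X^K_+$.

For a $p$-subgroup $K$ of any finite group, put $\psi_KM=\pi_*\Psi^K(\operatorname{res}_KM)$. Thus $\psi_K(\mathbf H\wedge X_+)=H_*(X^K)$, and $\psi_1$ is underlying homotopy. If $M$ is invertible, each $\psi_KM$ is one-dimensional.

**Lemma 2.1.** *Let $P$ be a Sylow $p$-subgroup of $G$. A map of bounded below modules is an equivalence if it is an isomorphism on $\psi_K$ for all $K\le P$.*

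*Proof.* Let $M$ be the cofiber. A lowest nonzero homotopy group of $\Phi^KM$ would survive in $\psi_KM$. Hence $\Phi^KM=0$ for all $K\le P$, and $\operatorname{res}_PM=0$. The composite $M\to G/P_+\wedge M\to M$ is multiplication by the unit $[G:P]$, so $M=0$. ∎

**Krull–Schmidt.** Maps between compact modules form finite groups, and idempotents split. So the Krull–Schmidt theorem holds for compact modules. An invertible module has endomorphism ring $\mathbb F_p$. Hence every summand of a finite wedge of invertible modules is equivalent to a subwedge.

**Projective spaces.** Let $G$ be cyclic, $\lambda$ a faithful character, and $\omega_i=\lambda^{-1}\oplus\dots\oplus\lambda^{-i}$. By [BDK, Theorem A], for $1\le m\le\infty$,

$$H\underline{\mathbb Z}\wedge\mathbb P(\mathbb C[G]^{\oplus m})_+\simeq\bigvee_{0\le i<m|G|}H\underline{\mathbb Z}\wedge S^{\omega_i}.\tag{2.2}$$

The case $m=\infty$ is $B_GU(1)$.

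## 3. Charts

In Sections 3 and 4, $G=C_{p^n}$ and $G_j$ is its subgroup of order $p^j$. For $0\le j<n$, the character $\lambda_j=\lambda^{p^j}$ has kernel $G_j$. We grade by integer combinations of $1$ and the $\lambda_j$. Permuting complex summands introduces no signs, because groups of equivariant unitary automorphisms are connected.

Recall that $\pi^G_*(\mathbf H\wedge X)$ is the homology of the $G$-invariants of the reduced cellular chains of $X$. Let $a_j\in\pi^G_{-\lambda_j}\mathbf H$ be the class of $S^0\subset S^{\lambda_j}$. Let $u_j\in\pi^G_{2-\lambda_j}\mathbf H$ be the fundamental class of $S^{\lambda_j}$.

The next calculation is known; see [BD] for its integral form.

**Lemma 3.1.** *The subring of $\pi^G_\star\mathbf H$ in degrees $2r-\sum c_i\lambda_i$, with $r\in\mathbb Z$ and $c_i\ge0$, is*

$$\mathbb F_p[a_0,\dots,a_{n-1},u_0,\dots,u_{n-1}]/(u_ia_l:i<l).$$

*Proof.* For $i<l$, let $\phi:S^{\lambda_i}\to S^{\lambda_l}$ be $z\mapsto z^{p^{l-i}}$. Then $\phi a_i=a_l$ and $\phi u_i=p^{l-i}u_l=0$. Therefore $u_ia_l=0$.

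Write $V=\lambda_{i_1}\oplus\dots\oplus\lambda_{i_c}$ with $i_1\ge\dots\ge i_c$, and let $V_r$ be the sum of the first $r$ terms. Divide $\lambda_{i_r}$ into rays and sectors. This builds $S^{V_r}$ from $S^{V_{r-1}}$ with one orbit of $(2r-1)$-cells and one orbit of $2r$-cells, both with stabilizer $G_{i_r}$.

The sum of the $2r$-cells is the fundamental cycle of $S^{V_r}$. The boundary of the sum of the $(2r-1)$-cells is a multiple of $[G:G_{i_r}]$, hence zero. So for $0\le r\le c$ the group $\pi^G_{2r-V}\mathbf H$ has basis

$$u_{i_1}\cdots u_{i_r}\,a_{i_{r+1}}\cdots a_{i_c},$$

and it is zero for other $r$. These are exactly the monomials not divisible by any $u_ia_l$ with $i<l$. ∎

For a module $M$ and $0\le j\le n$, define

$$M_j=M[a_0^{-1},\dots,a_{j-1}^{-1},u_j^{-1},\dots,u_{n-1}^{-1}].$$

For $j<n$, put $M_{j,j+1}=M_j[a_j^{-1}]=M_{j+1}[u_j^{-1}]$. The functor $\psi_{G_j}$ takes each class inverted in $M_j$ to an isomorphism, so $\psi_{G_j}M=\psi_{G_j}M_j$.

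Set $x_j=u_{j-1}/a_{j-1}$ and $y_j=a_j/u_j$, of degrees $2$ and $-2$, with $x_0=0$ and $y_n=0$. Localizing Lemma 3.1 gives

$$A_j:=\pi^G_{2*}\mathbf H_j=\mathbb F_p[x_j,y_j]/(x_jy_j).\tag{3.2}$$

On $M_{j,j+1}$ we have $x_{j+1}=y_j^{-1}$.

Let $b_G=F(EG_+,\mathbf H)$, which represents Borel cohomology.

**Lemma 3.3.** *For $j<n$, the module $\mathbf H[u_j^{-1}]$ is inflated from $b_{G/G_j}$. Every $u_l$ with $l\ge j$ is invertible on it.*

*Proof.* Inflation followed by extension of scalars is a symmetric monoidal, colimit-preserving functor on modules, and it preserves the classes $u_l$. So we may assume $j=0$.

Each $u_l$ is an underlying equivalence, so it is invertible on $b_G$. The fiber $F$ of $\mathbf H\to b_G$ is nonequivariantly contractible, so $F\wedge S^{\lambda_0}\simeq F$. Its homotopy Mackey functors vanish in positive degrees. Hence $F[u_0^{-1}]\simeq\operatorname{colim}_c\Sigma^{-2c}F=0$. ∎

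**Lemma 3.4 (gluing).** *Suppose that $\epsilon_j\in\pi^G_\alpha M_j$ for $0\le j\le n$, and that $\epsilon_j$ and $\epsilon_{j+1}$ agree in $\pi^G_\alpha M_{j,j+1}$ for all $j<n$. Then some $\epsilon\in\pi^G_\alpha M$ maps to every $\epsilon_j$.*

*Proof.* For any module $N$, the fiber of $N\to N[a_j^{-1}]$ is $N\wedge S(\infty\lambda_j)_+$. It is built from suspensions of $N\wedge(G/G_j)_+$, and $u_j$ is invertible on these. Hence $N$ is the homotopy pullback of $N[u_j^{-1}]$ and $N[a_j^{-1}]$ over $N[u_j^{-1},a_j^{-1}]$.

Apply this to $M^{(j)}=M[a_0^{-1},\dots,a_{j-1}^{-1}]$. By Lemma 3.3,

$$M^{(j)}\simeq M_j\times_{M_{j,j+1}}M^{(j+1)},$$

and the map $M^{(j+1)}\to M_{j,j+1}$ factors through $M_{j+1}$. Starting from $M^{(n)}=M_n$, the Mayer–Vietoris sequences lift the given classes successively to $M^{(n-1)},\dots,M^{(0)}=M$. ∎

Call a $G$-CW complex $X$ **locally even** if, for every $j$:

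- $H_*(X^{G_j})$ is finite-dimensional in each degree;
- $\mathbf H_j\wedge X_+$ is a retract of a wedge of modules $\Sigma^{2d}\mathbf H_j$ with $d\ge0$.

**Lemma 3.5.** *Put $Q=G/G_j$. The second condition holds if $b_Q\wedge X^{G_j}_+$ is a retract of a wedge of modules $\Sigma^{2d}b_Q$ with $d\ge0$.*

*Proof.* Inflate to $G$ and invert $a_0,\dots,a_{j-1}$. This gives the condition for $\mathbf H_j\wedge X^{G_j}_+$. The remaining cells of $X$ have stabilizers $G_i$ with $i<j$, and $a_i$ is null on restriction to $G_i$. So $\mathbf H_j\wedge X^{G_j}_+\simeq\mathbf H_j\wedge X_+$. ∎

## 4. The splitting theorem

Let $h_0,\dots,h_n$ be nonnegatively graded vector spaces, finite-dimensional in each degree. For $0\le j<n$, let $W_j$ be a vector space with two filtrations

$$W_j=D^0\supset D^1\supset\cdots,\qquad 0=F_{-1}\subset F_0\subset\cdots.$$

Assume that $\bigcap D^d=0$ and $\bigcup F_d=W_j$, and that we are given isomorphisms

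$$D^d/D^{d+1}\cong(h_j)_d,\qquad F_d/F_{d-1}\cong(h_{j+1})_d.$$

A **string** of type $(d_0,\dots,d_n)$ is a sequence $(c_0,w_0,c_1,\dots,w_{n-1},c_n)$ with $c_j\in(h_j)_{d_j}$ and $w_j\in D^{d_j}\cap F_{d_{j+1}}\subset W_j$. We require that $w_j$ map to $c_j$ under the first isomorphism and to $c_{j+1}$ under the second.

**Lemma 4.1.** *There is a family of strings whose entries $c_j$ form a basis of $h_j$ for every $j$.*

*Proof.* We first construct a complete flag in each graded piece of each $h_j$. For $h_0$, choose the flags arbitrarily.

The flags in $h_j$ refine $D$ to a separated filtration $W_j=E^0\supset E^1\supset\cdots$, finite or infinite, with one-dimensional quotients. Let $\bar E^r_d$ be the image of $E^r\cap F_d$ in $F_d/F_{d-1}$, and put

$$\delta(r,d)=\dim\,(E^r\cap F_d)/(E^{r+1}\cap F_d).$$

Then $\dim\bar E^r_d/\bar E^{r+1}_d=\delta(r,d)-\delta(r,d-1)$.

Fix a step $r$. As a function of $d$, the number $\delta(r,d)$ is nondecreasing, starts at $0$, and is eventually $1$. So there is exactly one $d$ with $\bar E^r_d\ne\bar E^{r+1}_d$, and there the quotient is one-dimensional. Since $F_d$ is finite-dimensional, $\bar E^r_d=0$ for large $r$. After deleting repetitions, the $\bar E^r_d$ are therefore complete flags in the pieces of $h_{j+1}$.

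Now work backwards. Choose a homogeneous basis of $h_n$ adapted to its flags. Suppose an adapted basis of $h_{j+1}$ has been chosen. Lift each basis vector $c\in\bar E^r_d\setminus\bar E^{r+1}_d$ to some $w\in E^r\cap F_d$. Then $w\notin E^{r+1}$, and every step $r$ occurs exactly once. So the leading terms of these $w$ with respect to $D$ form an adapted basis of $h_j$. Continuing down to $j=0$ produces the strings. ∎

**Theorem 4.2.** *If $X$ is locally even, then $\mathbf H\wedge X_+\simeq\bigvee_\sigma\mathbf H\wedge S^{V_\sigma}$ for complex representations $V_\sigma$. For each subgroup $K$, only finitely many $V_\sigma^K$ have any given dimension.*

*Proof.* Put $M=\mathbf H\wedge X_+$, $N_j=\pi^G_{2*}M_j$ and $h_j=H_{2*}(X^{G_j})$. Grade these by half the topological degree, so that $|x_j|=1$ and $|y_j|=-1$.

*Step 1: the filtrations.* By (3.2), the following statements hold for $\Sigma^{2d}\mathbf H_j$ with $d\ge0$. They pass to wedges and retracts, so they hold for $M_j$.

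- (a) The natural map $N_j/(x_j,y_j)\to\psi_{G_j}M_j$ is an isomorphism. In particular $H_*(X^{G_j})=h_j$.
- (b) $N_j\cong N_j/x_j\times_{h_j}N_j/y_j$.
- (c) For $j<n$, the module $N_j/x_j$ is $y_j$-torsion-free and $y_j$-adically separated. Multiplication by $y_j$ is bijective from degree $d$ to degree $d-1$ whenever $d\le0$.
- (d) For $j>0$, the module $N_j/y_j$ is $x_j$-torsion-free and vanishes in negative degrees.

Consequently both $N_j/x_j$ and $N_{j+1}/y_{j+1}$ embed in

$$\pi^G_{2*}M_{j,j+1}=N_j[y_j^{-1}]=N_{j+1}[x_{j+1}^{-1}].$$

Define

$$W_j=\pi^G_0M_{j,j+1},\qquad D^d=y_j^d\,(N_j/x_j)_d,\qquad F_d=y_j^d\,(N_{j+1}/y_{j+1})_d.$$

By (a), (c) and (d), these satisfy the hypotheses of Lemma 4.1. Choose a family of strings as in that lemma.

*Step 2: each string gives a map from a sphere.* Fix a string of type $(d_0,\dots,d_n)$. By (b), there is an $e_j\in(N_j)_{d_j}$ lifting $c_j$ whose images in the adjacent overlaps are $y_{j-1}^{-d_j}w_{j-1}$ and $y_j^{-d_j}w_j$. Put $m_j=d_j-d_{j+1}$. In $\pi^G_*M_{j,j+1}$ we then have $e_{j+1}=y_j^{m_j}e_j$.

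Define a virtual representation and local classes by

$$V=\mathbb C^{d_n}+\sum_i m_i\lambda_i,\qquad \epsilon_j=e_j\prod_{i<j}a_i^{-m_i}\prod_{i\ge j}u_i^{-m_i}.$$

The degree of $\epsilon_j$ is $2d_j+\sum_im_i\lambda_i-2\sum_{i\ge j}m_i=V$. On the overlap,

$$\epsilon_{j+1}=y_j^{m_j}a_j^{-m_j}u_j^{m_j}\,\epsilon_j=\epsilon_j.$$

Lemma 3.4 gives a map $\epsilon:\mathbf H\wedge S^V\to M$. On the $j$th chart it is a unit multiple of $e_j$. So the image of $\psi_{G_j}\epsilon$ is spanned by $c_j$.

*Step 3: the splitting.* The sum of these maps over all strings is an isomorphism on every $\psi_{G_j}$. Its source is connective, because $\dim_{\mathbb C}V^{G_j}=d_j\ge0$ for all $j$. By Lemma 2.1 it is an equivalence. The finiteness statement follows from that for $h_j$.

*Step 4: each $V$ is an actual representation.* Put $C=G_{j+1}/G_j$ and $Y=X^{G_j}$. Apply $\operatorname{res}_C\Psi^{G_j}$ to the projection $M\to\mathbf H\wedge S^V$, and precompose with the inclusion of fixed points:

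$$\mathbf H\wedge Y^C_+\to\mathbf H\wedge Y_+\to\mathbf H\wedge S^{2d_{j+1}+m_j\lambda_j}.$$

This composite is surjective on $\psi_C$. Its source is a wedge of integer suspensions of $\mathbf H$, since $C$ acts trivially on $Y^C$. Therefore $\pi_0^C(\mathbf H\wedge S^{m_j\lambda_j})\ne0$. For $m_j<0$ this group is $\widetilde H^0(S^{|m_j|\lambda_j}/C)=0$. Hence $m_j\ge0$. ∎

**Remark 4.3 (the degrees).** Suppose $X$ is finite, and keep the notation of Step 4. The functor $\operatorname{res}_C\Psi^{G_j}$ identifies $N_j/x_j$ and $N_{j+1}/y_{j+1}$ with the two chart modules of the $C$-space $Y$, as one checks on free modules using (3.2).

Thus $W_j$ is the Tate hypercohomology group $\widehat H^0(C;C_*(Y))$. The filtration $D$ is that of the Tate spectral sequence. The filtration $F$ is the degree filtration under the localization isomorphism $W_j\cong\bigoplus_dH_{2d}(Y^C)$. The proof of Lemma 4.1 computes the $V_\sigma$ from these data.

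## 5. Proofs of Theorems A and B

**Proposition 5.1.** *For $G=C_{p^n}$, every admissible complex is locally even.*

*Proof.* Let $X$ be admissible and put $\Lambda=\mathbb Z_{(p)}$. Then $H_*(X;\Lambda)$ is free and even, with trivial action.

*The module $b_G\wedge X_+$ is free.* Since $X$ is finite, $b_G\wedge X_+\simeq F(EG_+,\mathbf H\wedge X_+)$. The spectral sequence

$$H^s(G;H_t(X;\Lambda))\Rightarrow\pi_{t-s}(H\Lambda\wedge X_+)^{hG}$$

is concentrated in even $s$ and $t$, so it collapses. Lift a basis of $H_*(X;\Lambda)$ and reduce mod $p$. This gives a map from a finite wedge of modules $\Sigma^{2d}b_G$ to $b_G\wedge X_+$. It is an underlying equivalence between cofree spectra, hence an equivalence.

*Fixed points are admissible.* Let $n\geq 1$ and $C=G_1$. The Serre spectral sequence shows that $H^*(X_{hC};\Lambda)$ is even. For large $m$, the localization theorem and the Künneth theorem give

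$$H^m(X_{hC};\Lambda)\cong H^m(BC\times X^C;\Lambda)\cong\bigoplus_{i\equiv m\ (2)}H^i(X^C;\mathbb F_p).$$

So $X^C$ has no odd mod $p$ homology.

Every element of $G$ has Lefschetz number $\chi(X)$ on $X$. Hence $\chi(X^G)=\chi(X)=\chi(X^C)$. The trace of a generator of $G$ on $H_*(X^C;\mathbb Q)$ is $\chi(X^G)$, which therefore equals the dimension of this space. An operator of finite order whose trace equals the dimension is the identity. So $X^C$ is admissible for $G/C$.

By induction each $X^{G_j}$ is admissible for $G/G_j$. Now apply the first part and Lemma 3.5. ∎

**Proposition 5.2 (descent).** *Let $G$ have a cyclic Sylow $p$-subgroup $P$. Let $X$ be a $G$-CW complex that is locally even as a $P$-space, and suppose $G$ acts trivially on $H_*(X)$. Then $\mathbf H\wedge X_+$ is a wedge of invertible modules. If $P$ is a retract of $G$, for example if $G$ is cyclic, the summands can be taken to be $\mathbf H\wedge S^V$ with $V$ complex and inflated from $P$.*

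*Proof.* Suppose $G$ acts trivially on $\psi_1M$ and $\psi_1M'$. For a $P$-map $f:M\to M'$, put $\bar f=[G:P]^{-1}\operatorname{tr}_P^Gf$. This is a $G$-map, and $\psi_1\bar f=\psi_1f$ by the double coset formula.

*Extending spheres.* We claim that for each complex representation $V$ of $P$, the module $\mathbf H\wedge S^V$ extends to an invertible module $L_V$ over $G$ with trivial action on $\psi_1L_V$. If $P$ is a retract of $G$, inflate $V$.

In general, take $M=\mathbf H\wedge\mathbb P(\mathbb C[G])_+$. By (2.2), its restriction to $P$ is $\bigvee_{i<|G|}\mathbf H\wedge S^{\omega_i}$. Let $e_i$ be the projection onto the $i$th summand. Since $\operatorname{End}(M)$ is finite, some positive power of $\bar e_i$ is idempotent. Its image $L$ has $\psi_1L=H_{2i}(\mathbb P(\mathbb C[G]))$, so $\operatorname{res}_PL\simeq\mathbf H\wedge S^{\omega_i}$ by Krull–Schmidt.

The module $L$ is dualizable, and its evaluation map is an equivalence over $P$. So $L$ is invertible by Lemma 2.1. The differences $\omega_i-\omega_{i-1}$ include all nontrivial characters of $P$. Taking smash products and inverses proves the claim.

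*Averaging the splitting.* Theorem 4.2 gives a $P$-equivalence $f:\bigvee L_{V_\sigma}\to\mathbf H\wedge X_+$. We show that $\bar f$ is an equivalence. Let $g=f^{-1}\circ\operatorname{res}_P\bar f$, so that $\psi_1g$ is the identity.

For a finite set $I$ of indices, let $g_I$ be the component of $g$ from the subwedge indexed by $I$ to itself. By Fitting's lemma, that subwedge splits into a part on which $g_I$ is invertible and a part on which it is nilpotent. The second part has $\psi_1=0$. By Krull–Schmidt it is a wedge of invertible modules, so it is zero. Thus $g_I$ is an equivalence.

For $K\le P$, the map $\psi_Kg$ in degree $d$ equals $\psi_Kg_I$ for the finite set $I=\{\sigma:\dim_{\mathbb R}V_\sigma^K=d\}$. Lemma 2.1 completes the proof. ∎

**Proof of Theorem A.** If $X$ is admissible, then $G$ acts trivially on the free module $H_*(X;\mathbb Z_{(p)})$, and hence on $H_*(X)$. Propositions 5.1 and 5.2 give the splitting. Uniqueness follows from Krull–Schmidt and the functors $\psi_K$.

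Conversely, suppose there is a splitting with $r$ summands, and let $P$ be the Sylow $p$-subgroup. Both $H_*(X)$ and $H_*(X^P)$ are even of dimension $r$. A generator of $P$ has trace $\chi(X^P)=r$ on the $r$-dimensional space $H_*(X;\mathbb Q)$, so $P$ acts trivially there.

Also $G$ acts trivially on $H_*(X)$. Its image in $GL(H_*(X;\mathbb Z_{(p)}))$ is a finite subgroup of the kernel of reduction mod $p$, hence a $p$-group. Since $P$ acts trivially, this image is trivial. ∎

**Proof of Theorem B.** Propositions 5.1 and 5.2 show that (1) implies (2).

Assume (2), and apply it to the admissible complex $X=\mathbb P(\mathbb C[G])$. Let $P$ be a Sylow $p$-subgroup. Each invertible summand contributes one dimension to $H_*(X)$ and one to $H_*(X^P)$. These spaces have dimensions $|G|$ and $[G:P]\,|P^{\rm ab}|$, so $P$ is abelian.

If $P$ is not cyclic, it contains $E=C_p\times C_p$. Restrict to $E$, and let $L$ be the invertible summand with $\psi_1L$ in degree $2$.

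Let $K<E$ have order $p$. By (2.2) and Krull–Schmidt, $\operatorname{res}_KL\simeq\mathbf H\wedge S^{\omega_1}$. So $\psi_KL$ lies in degree $0$. The $E/K$-space $X^K$ is a disjoint union of invariant linear projective spaces, so it is admissible. By Theorem A and Krull–Schmidt, $\Psi^KL\simeq\mathbf H\wedge S^V$ for an actual representation $V$, necessarily of dimension $0$. Thus $\Psi^KL\simeq\mathbf H$, and $\psi_EL$ lies in degree $0$.

Choose a point of $X^E$ whose class projects nontrivially to $\psi_EL$. It gives a map $f:\mathbf H\to L$ with $\psi_Ef\ne0$. For each $K$ of order $p$, the map $\Psi^Kf$ is a nonzero endomorphism of $\mathbf H$, hence an equivalence.

So the cofiber $Z$ of $f$ has $\Phi^KZ=0$ for all $K\ne1$, and therefore $Z^E\simeq Z_{hE}$. Since $Z$ is compact, these spectra have only finitely many nonzero homotopy groups. For large $s$, the map $f$ thus induces an isomorphism

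$$H_s(BE)=\pi_s\mathbf H_{hE}\cong\pi_sL_{hE}=H_{s-2}(BE).$$

The two sides have dimensions $s+1$ and $s-1$, a contradiction. ∎

## 6. Classifying spaces

We use the following standard facts [LM]. For a closed subgroup $\Gamma'\le\Gamma$, the space $E_G\Gamma/\Gamma'$ is a model for $B_G\Gamma'$. The restriction of $B_G\Gamma$ to $K\le G$ is $B_K\Gamma$. Finally,

$$(B_G\Gamma)^K\simeq\coprod_{[\rho]}BZ_\Gamma(\rho),\tag{6.1}$$

where $\rho:K\to\Gamma$ runs over the finitely many conjugacy classes of homomorphisms, and $Z_\Gamma(\rho)$ is the centralizer. If $G$ is abelian, it preserves each component.

**Lemma 6.2.** *Let a finite group $\Pi$ of order prime to $p$ act freely on $Y$, commuting with $G$. Then $\mathbf H\wedge(Y/\Pi)_+$ is the summand of $\mathbf H\wedge Y_+$ cut out by the averaging idempotent of $\Pi$.*

*Proof.* A $p$-subgroup $K$ has no nontrivial homomorphism to $\Pi$, so $(Y/\Pi)^K=Y^K/\Pi$. The map from that summand to $\mathbf H\wedge(Y/\Pi)_+$ is therefore an isomorphism on $\psi_K$. Apply Lemma 2.1. ∎

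**Proposition 6.3.** *If $G=C_{p^n}$ and $\Gamma$ is as in Theorem C, then $B_G\Gamma$ is locally even.*

*Proof.* The finiteness condition follows from (6.1). By Lemma 6.2 with $\Pi=\pi_0\Gamma$, we may assume $\Gamma$ is connected.

Let $T$ be a maximal torus. The bundle $B_GT\to B_G\Gamma$ has fiber $\Gamma/T$. Its $G_j$-fixed points form an equivariant bundle $q_j:Y'_j\to Y_j$ for $Q=G/G_j$. The fibers of $q_j$ are the compact manifolds $(\Gamma/T)^{\rho(G_j)}$. They are nonempty, because each element of $\Gamma$ is conjugate into $T$.

Since $B_GT$ is a product of copies of $B_GU(1)$, equation (2.2) splits $\mathbf H\wedge B_GT_+$ into complex spheres. Applying $\Psi^{G_j}$ and using orientations, we find:

$(*)$ The module $b_Q\wedge(Y'_j)_+$ is a wedge of modules $\Sigma^{2d}b_Q$ with $d\ge0$. In particular, $H^*((Y'_j)_{hQ})\to H^*(Y'_j)$ is surjective.

*Claim: $H^*(Y'_j)$ surjects onto the cohomology of every fiber of $q_j$.*

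For $j=0$ this is Borel's theorem that $H^*(BT)\to H^*(\Gamma/T)$ is surjective when $\Gamma$ has no $p$-torsion [Bo1].

Assume the claim for $j$. Let $C=G_{j+1}/G_j$, and let $F$ be the fiber of $q_j$ over a point of $Y_{j+1}$. By $(*)$, the ring $H^*((Y'_j)_{hC})$ surjects onto $H^*(F)$. By Leray–Hirsch it then surjects onto $H^*(F_{hC})$.

For large $m$, we have $H^m(F_{hC})\cong H^m(BC\times F^C)$. It follows that

$$H^m(BC\times Y'_{j+1})\to H^m(BC\times F^C)$$

is surjective. By the Künneth theorem, so is $H^*(Y'_{j+1})\to H^*(F^C)$. This proves the claim.

Now let $Y$ be a component of $Y_j$, with preimage $Y'$. Both are $Q$-invariant. By the claim and $(*)$, there are classes $z_1=1,z_2,\dots,z_s\in H^*(Y'_{hQ})$ that restrict to a basis on one fiber, and hence on every fiber. Cap product with the $z_i$, followed by projection, defines

$$b_Q\wedge Y'_+\longrightarrow\bigvee_i\Sigma^{|z_i|}b_Q\wedge Y_+.$$

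This map is an equivalence. By induction over cells, it suffices to check this after pulling back to an orbit $Q/J\to Y$. There the map is induced from the $J$-map $b_J\wedge F_+\to\bigvee_i\Sigma^{|z_i|}b_J$, where $F$ is the fiber. This is an underlying equivalence, and both sides are cofree because $F$ is a finite $J$-complex.

The summand $i=1$ shows that $b_Q\wedge Y_+$ is a retract of $b_Q\wedge Y'_+$. Sum over the components and apply $(*)$ and Lemma 3.5. ∎

**Proof of Theorem C.** Each $g\in G$ acts on $B_G\Gamma$ by a map covered by a map of the universal $\Gamma$-bundle. It is therefore nonequivariantly homotopic to the identity. Propositions 6.3 and 5.2 now give the splitting.

For $G$ cyclic, only finitely many $V_\sigma$ have $\dim V_\sigma^G$ below any given bound. For fixed $\alpha$, the spectrum $\mathbf H\wedge S^\alpha$ is bounded above, so only finitely many summands contribute to cohomology in degree $\alpha$. The cohomology, a priori a product of shifted copies of the cohomology of a point, is thus their direct sum. ∎

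**Proof of Theorem D.** (a) Put $\mathbf Z=H\underline{\mathbb Z}$. Let $\beta_i:\mathbf Z\wedge S^{\omega_i}\to\mathbf Z\wedge B_GU(1)_+$ be the summands in (2.2), and let $\mu:B_GU(1)^r\to B_GU(r)$ classify the direct sum. For $I=(i_1,\dots,i_r)$, put $\beta_I=\beta_{i_1}\times\dots\times\beta_{i_r}$. We claim that

$$(\mu\beta_I):\bigvee_{i_1\le\dots\le i_r}\mathbf Z\wedge S^{\omega_{i_1}\oplus\dots\oplus\omega_{i_r}}\longrightarrow\mathbf Z\wedge B_GU(r)_+$$

is an equivalence.

For $K\le G$, let $R=\pi_0\Phi^K\mathbf Z$. As in Lemma 2.1, it suffices to check the claim after applying $HR\wedge_{\Phi^K\mathbf Z}\Phi^K(-)$ for every $K$. The $\beta_i$ then become a basis of $H_*(B_GU(1)^K;R)$.

By (6.1), $B_GU(r)^K$ is the disjoint union of the spaces $\prod_\chi BU(r_\chi)$, where $\chi$ runs over the characters of $K$ and $\sum r_\chi=r$. The classical calculation of the homology of $BU(r)$ shows that $\mu$ induces

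$$\operatorname{Sym}^r_RH_*(B_GU(1)^K;R)\cong H_*(B_GU(r)^K;R).$$

This proves the claim.

As in the proof of Theorem C, the cohomologies of $B_GU(r)$ and $B_GU(1)^r$ are free on the dual bases. The map $\mu$ is invariant under $\Sigma_r$ up to $G$-homotopy, and permuting complex spheres introduces no signs. So $\mu^*$ sends the class dual to $\mu\beta_I$ to the sum of the classes dual to $\beta_J$, over the distinct rearrangements $J$ of $I$. These orbit sums form a basis of the invariants.

(b) Put $N=N_\Gamma(T)$. The cohomology $H^*(\Gamma/N)=H^*(\Gamma/T)^W$ is even and has Euler characteristic $1$. So $\Gamma/N$ is $\mathbb F_p$-acyclic. By Smith theory, so is its fixed set under any finite $p$-subgroup of $\Gamma$.

Hence $B_GN\to B_G\Gamma$ induces an isomorphism on every $\psi_K$, and it is an $\mathbf H$-equivalence by Lemma 2.1. Now apply Lemma 6.2 to $B_GN=B_GT/W$. ∎

## 7. Two counterexamples

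Let $G=C_{p^2}$, with generator $g$, faithful character $\lambda$, and subgroup $K$ of order $p$. The Hopf map $\eta:S(2\lambda)\to S^2$ is equivariant for the trivial action on $S^2$. For $J\le G$, it induces a surjection

$$H^2(S^2;\mathbb Z)\to H^2(S(2\lambda)/J;\mathbb Z)=\mathbb Z/|J|.$$

Recall that in integer degrees, Bredon cohomology with constant coefficients is the cohomology of the orbit space.

**Theorem A fails with $\underline{\mathbb Z}$ coefficients.** Let $X=S^2\cup D(2\lambda)$, attached by $\eta$ followed by a map of degree $p$. Then $X$ is admissible, and $H^3(X/G;\mathbb Z)=\mathbb Z/p$.

Suppose $H\underline{\mathbb Z}\wedge X_+$ were a wedge of $RO(G)$-suspensions of $H\underline{\mathbb Z}$. Such a suspension depends only on the fixed-point dimensions of its degree (see [BD, §1]). We have $X^K=X^G=S^2\sqcup\mathrm{pt}$. Reducing mod $p$ and using Theorem A and Krull–Schmidt, the degrees must be $\{0,\mathbb C,2\lambda\}$ or $\{0,\lambda,\mathbb C\oplus\lambda\}$. These give $H^3(X/G;\mathbb Z)=\mathbb Z/p^2$ and $0$ respectively, a contradiction.

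**Freeness fails for induced cells, even mod $p$.** Let

$$X=(G/K_+\wedge S^2)\cup\big(G\times_KD(2\lambda)\big).$$

The attaching map is induced from $\eta$ followed by the map $S^2\to G/K_+\wedge S^2$ representing $1-g$. Then $H^3(X/K)$ is isomorphic to the cokernel of $1-g$ on $\mathbb F_p[G/K]$, so it has dimension $1$.

Suppose $\mathbf H\wedge X_+$ were a wedge of modules $\mathbf H\wedge G/J_+\wedge S^\alpha$. Since $X^G$ is a point, exactly one summand has $J=G$, and by Krull–Schmidt it is $\mathbf H$. Every other summand restricts to $K$ as a wedge of $p$ equivalent modules. So $p$ would divide $\dim H^3(X/K)$, a contradiction.

## References

- [AMR] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Derived Mackey functors and $C_{p^n}$-equivariant cohomology*, arXiv:2105.02456.
- [BaG] P. Balmer, M. Gallauer, *The geometry of permutation modules*, Invent. Math. (2025).
- [BD] S. Basu, P. Dey, *Equivariant cohomology for cyclic groups*, arXiv:2403.00362.
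- [BDK] S. Basu, P. Dey, A. Karmakar, *Equivariant cohomology of projective spaces*, arXiv:2306.14868.
- [BDK2] S. Basu, P. Dey, A. Karmakar, *Equivariant homology decompositions for cyclic group actions on definite 4-manifolds*, arXiv:2109.12874.
- [BG1] S. Basu, S. Ghosh, *Equivariant cohomology for cyclic groups of square-free order*, arXiv:2006.09669.
- [BG2] S. Basu, S. Ghosh, *Bredon cohomology of finite dimensional $C_p$-spaces*, arXiv:1911.08137.
- [Bo1] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).
- [Bo2] A. Borel, *Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes*, Tôhoku Math. J. 13 (1961).
- [Ch] Z. Chonoles, *The $RO(G)$-graded cohomology of the equivariant classifying space $B_GSU(2)$*, arXiv:1808.00604.
- [CGK] M. Cole, J. Greenlees, I. Kriz, *The universality of equivariant complex bordism*, Math. Z. 239 (2002).
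- [CH] S. Costenoble, T. Hudson, *The $C_2$-equivariant ordinary cohomology of $BU(2)$*, arXiv:2411.06411.
- [Du] D. Dugger, *Bigraded cohomology of $\mathbb Z/2$-equivariant Grassmannians*, Geom. Topol. 19 (2015).
- [FL] K. Ferland, L. G. Lewis, *The $RO(G)$-graded equivariant ordinary homology of $G$-cell complexes with even-dimensional cells for $G=\mathbb Z/p$*, Mem. Amer. Math. Soc. 167 (2004), no. 794.
- [Fu] Y. Fuhrmann, *Modular fixed points in equivariant homotopy theory*, arXiv:2506.21413.
- [Ge] N. Georgakopoulos, *$C_2$ equivariant characteristic classes over the rational Burnside ring*, arXiv:2104.11945.
- [HM] E. Hogle, C. May, *The freeness theorem for equivariant cohomology of $\mathrm{Rep}(C_2)$-complexes*, arXiv:2005.07300.
- [Kr] W. Kronholm, *A freeness theorem for $RO(\mathbb Z/2)$-graded cohomology*, arXiv:0908.3825.
- [LM] R. Lashof, J. P. May, *Generalized equivariant bundles*, Bull. Soc. Math. Belg. 38 (1986).
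- [Le] L. G. Lewis, *The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\mathbb Z/p$ actions*, Lecture Notes in Math. 1361 (1988).
- [Ma] C. May, *A structure theorem for $RO(C_2)$-graded Bredon cohomology*, Algebr. Geom. Topol. 20 (2020).
- [MT] J. Martens, M. Thaddeus, *Variations on a theme of Grothendieck*, arXiv:1210.8161.
- [Sh] M. E. Shulman, *Equivariant local coefficients and the $RO(G)$-graded cohomology of classifying spaces*, arXiv:1405.1770.
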